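\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\fin}{f_{\textup{in}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\X}{\mathcal X}
\newcommand{\Ns}{\mathcal N_s}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title[Sharp uniform-in-time rate in the hard sphere limit]{Sharp uniform-in-time convergence rate from inverse power potential to hard sphere Boltzmann equation with rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f^s$ solve the homogeneous Boltzmann equation for the potential $U(r)=r^{-1/s}$, and let $f^0$ be the hard sphere solution with the same datum. Hu, Jang, Yao and Zhou proved that $f^s=f^0+O(s)$ in $L^1_k$ on bounded time intervals, for data with one derivative and more than $k+3$ moments. For every nonnegative datum in $L^1_k$, $k>2$, we prove
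\[
\sup_{t\ge0}|f^s(t)-f^0(t)|_{L^1_k}\le Cs\int_{e^{-1/s}}^1\omega_k(r)\frac{\mathrm dr}{r},
\]
where $\omega_k$ is a weighted $L^1$ modulus of continuity of the datum. This rate is attained for every concave modulus. The rate $O(s)$ therefore holds for all time under a Dini condition, while for bounded compactly supported data the convergence can be arbitrarily slow. In the Wasserstein distance the uniform rate $O(s)$ holds with no regularity. Finite energy alone gives uniform-in-time convergence in $L^1_2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Boltzmann equation and notations}
This paper concerns the limit $s\to0$ in the spatially homogeneous Boltzmann equation
\begin{equation}\label{BE}
\partial_tf^s=Q^s(f^s,f^s),\qquad f^s(0)=\fin\ge0,\qquad v\in\R^3 .
\end{equation}
A value $s>0$ corresponds to the potential $U(r)=r^{-1/s}$, and $s=0$ to hard spheres of unit diameter. We write the collision operator in weak form,
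\[
\br{Q^s(g,h),\phi}=\int_{\R^3\times\R^3\times\mathbb S^2}B^s\,\big(\phi(v')-\phi(v)\big)\dd\sigma\,g(\mathrm dv_*)\,h(\mathrm dv),\qquad B^s=|u|^\gamma b_s(\theta),
\]
where $u=v-v_*$, $\gamma=1-4s$, $\cos\theta=\sigma\cdot u/|u|$ and
\[
v'=\frac{v+v_*}2+\frac{|u|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|u|}2\sigma .
\]
For hard spheres $b_0=\frac14$. For $0<s<1$ the angular part is given parametrically by (see \cite{JKNV,HJYZ})
\begin{equation}\label{bs}
b_s(\theta)=\frac{2^{4s}\beta_s(y)\beta_s'(y)}{2\sin\theta\,\vf_s'(y)},\qquad \theta=\pi-2\vf_s(y),\qquad 0<y<1,
\end{equation}
with
\[
\beta_s(y)=\frac y{(1-y^2)^s},\qquad \vf_s(y)=y\int_0^1\frac{\mathrm dz}{\sqrt G},\qquad G=1-y^2z^2-(1-y^2)z^{1/s}.
\]

Let $\br v=(1+|v|^2)^{1/2}$. For a function or signed measure $h$ we put $|h|_m=\int\br v^m|h|(\mathrm dv)$, which for functions is the $L^1_m$ norm. Translations are denoted by $\tau_zh=h(\cdot-z)$.

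For $0\le s<\frac18$, a \emph{solution} of \eqref{BE} is a family of nonnegative measures $f^s(t)$ with the following properties. Its mass, momentum and energy are constant on $[0,\infty)$, its moments of every order are locally bounded on $(0,\infty)$, and it satisfies the time-integrated equation against bounded Lipschitz test functions. A solution exists for every datum of finite energy. For $s=0$ it is unique, and it belongs to $C([0,\infty);L^1_2)$ if $\fin\in L^1_2$; see \cite{MW} and \cite[Theorems 1.3 and 1.5]{LM1}. For $s>0$ we do not need uniqueness, and $f^s$ denotes any solution. We always assume $\fin\ne0$.

Jang, Kepka, Nota and Vel\'azquez \cite{JKNV} proved that $b_s\to\frac14$ and that solutions converge weakly. Hu, Jang, Yao and Zhou \cite[Theorem 1.1]{HJYZ} then showed that, with an absolute constant $C$,
\begin{equation}\label{upper}
|b_s(\theta)-\tfrac14|\le Cs\,\theta^{-2-2s},\qquad 0<\theta\le\pi,\quad 0<s<1 .
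\end{equation}
They deduced in \cite[Theorem 1.2]{HJYZ} that for $k\ge2$, $\delta>0$ and $0<s<\frac18$,
\begin{equation}\label{old}
\fin\in L^1_{k+3+\delta}\cap W^{1,1}_{k+2+\delta}\cap L\log L\quad\Longrightarrow\quad \sup_{0\le t\le T}|f^s(t)-f^0(t)|_k\le C_T\,s,
\end{equation}
with a constant that grows with $T$. We know of no stronger estimate for this limit. Our aim is to remove the restriction on time and to find what the rate requires of the datum.

\subsection{Main results}
We first complement \eqref{upper} with a sign, a matching lower bound and the first-order term.

\begin{thm}\label{T1}
For $0<s<1$ one has $b_s\ge\frac14$ on $(0,\pi)$. There is an absolute constant $c>0$ such that
\begin{equation}\label{lower}
b_s(\theta)-\tfrac14\ge cs\,\theta^{-2-2s},\qquad 0<\theta\le\tfrac\pi2 .
\end{equation}
Moreover, for $0<\theta<\pi$,
\begin{equation}\label{bbar}
\lim_{s\to0}\frac{b_s(\theta)-\frac14}s=\bar b(\theta):=\frac12\cot^2\frac\theta2-\log\sin\frac\theta2 .
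\end{equation}
\end{thm}

For $h\in L^1_m$ and $0<r\le1$, define
\begin{align*}
\omega_m(h;r)&=\sup_{|z|\le r}|\tau_zh-h|_m+\int_{\R^3}|h|\br v^m\min\{1,r\br v\}\dd v,\\
\Lambda_m(h;s)&=s\int_{e^{-1/s}}^1\omega_m(h;r)\frac{\mathrm dr}r=\int_0^1\omega_m(h;e^{-x/s})\dd x .
\end{align*}
Since $\omega_m(h;r)\to0$ as $r\to0$, we have $\Lambda_m(h;s)\to0$ as $s\to0$ for every $h\in L^1_m$. Given $k>2$ and $A\ge1$, let $\X_A$ be the set of nonnegative measures $h$ with $|h|_k\le A$ whose mass and temperature are at least $1/A$. Every nonzero $0\le\fin\in L^1_k$ lies in some $\X_A$. The following is the main result.

\begin{thm}\label{T2}
Let $k>2$ and $\fin\in L^1_k\cap\X_A$. For all $0<s<\frac18$,
\begin{equation}\label{main}
\sup_{t\ge0}|f^s(t)-f^0(t)|_k\le C(k,A)\,\Lambda_k(\fin;s).
\end{equation}
In particular, $\sup_{t\ge0}|f^s(t)-f^0(t)|_k\le C(k,A)\,\mathcal D\,s$ whenever
\begin{equation}\label{dini}
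\mathcal D:=\int_0^1\sup_{|z|\le r}|\tau_z\fin-\fin|_k\frac{\mathrm dr}r+\int_{\R^3}\fin\br v^k\log(e\br v)\dd v<\infty .
\end{equation}
\end{thm}

\begin{rmk}[Comparison with \eqref{old}]
The constant is independent of time, and finite entropy is not assumed. One derivative and $3+\delta$ extra moments are each replaced by a logarithm. The data in \eqref{old} satisfy \eqref{dini} with $k+1$ in place of $k$, so \eqref{old} holds with $T=\infty$ for every $k\ge2$.
\end{rmk}

One might hope for the rate $O(s)$ with no regularity at all. This is false, and \eqref{main} is the correct substitute. Put
\[
\Delta(s)=\sup_{0\le t\le1}|f^s(t)-f^0(t)|_1,
\]
and let $\bar Q$ be the collision operator with the signed kernel $|u|(\bar b(\theta)-\log|u|)$.

\begin{thm}\label{T3}
\textup{(i)} Let $\Omega:[0,1]\to[0,1]$ be continuous, concave and nondecreasing, with $\Omega(0)=0$ and $\Omega(1)=1$. There is a compactly supported $0\le\fin\in L^1$ such that, for every $k>2$,
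\[
c\,\Omega(r)\le\omega_k(\fin;r)\le C\,\Omega(r)\quad(0<r\le1),\qquad \Delta(s)\ge c\,\Lambda_k(\fin;s)\quad(0<s<\tfrac18).
\]

\textup{(ii)} Let $\mu(s)>0$ tend to $0$ as $s\to0$. There is a bounded open set $E$ such that $\limsup_{s\to0}\Delta(s)/\mu(s)=\infty$ for $\fin=\mathbf 1_E$.

\textup{(iii)} If $0\le\fin\in L^1_2$ and $\bar Q(\fin,\fin)\neq0$ as a distribution, then $\liminf_{s\to0}\Delta(s)/s>0$. If $0\le h\in L^1_2$ is neither zero nor a Maxwellian, this applies to $\fin=\lambda^{-3}h(\cdot/\lambda)$ for all $\lambda>0$ with at most one exception.
\end{thm}

For example, moduli comparable to $(\log(e/r))^{-p}$ give the exact rates $s^p$, $s\log(1/s)$ and $s$ for $0<p<1$, $p=1$ and $p>1$ respectively. By (ii), boundedness, finite entropy and moments do not imply any rate in the norms $|\cdot|_k$, $k\ge1$.

Our last result gives convergence for all data of finite energy, and recovers the rate $s$ for rough data in the Wasserstein distance $W_1(f,g)=\sup\{\br{f-g,\phi}:\Lip\phi\le1\}$.

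\begin{thm}\label{T4}
\textup{(i)} If $0\le\fin\in L^1_2$, then $\sup_{t\ge0}|f^s(t)-f^0(t)|_2\to0$ as $s\to0$.

\textup{(ii)} If $0\le\fin\in L^1_k$ for some $k>2$, then $\sup_{t\ge0}W_1(f^s(t),f^0(t))\le C(\fin)\,s$ for $0<s<\frac18$.
\end{thm}

\begin{rmk}[Scope of the optimality]
Theorem \ref{T3}(i) shows that \eqref{main} is sharp in each class of data with a prescribed modulus. We do not claim that \eqref{dini} is necessary for each individual datum. The examples have compact support, so they do not address the logarithmic moment in \eqref{dini}. We also leave open whether \eqref{main} holds at $k=2$.
\end{rmk}

\subsection{Main difficulties}

\subsubsection{Rough data}
The $L^1$ stability estimates without cutoff in \cite{DM,HJYZ} use one derivative of the solution. We instead bound the collisions of a fixed angle $\theta$ by the modulus of continuity at scale $\sqrt\theta$, and we regularize the datum at scale $e^{-1/s}$. On larger scales the factor $\theta^{-2s}$ is bounded, and $(Q^s-Q^0)/s$ has logarithmic order. Dini conditions arise for the same reason for the logarithmic Laplacian \cite{CW}.

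\subsubsection{Large times}
Exponential relaxation is known for hard spheres \cite{M,LM2} and for fixed $s$ \cite{Tr}, but combining it with a Gronwall bound loses the rate. Nor is $Q^s-Q^0$ a small bounded perturbation. Its singular part is, however, dissipative up to $O(s)$, because $b_s\ge\frac14$. This lets us control the error by its Gaussian mollification at a fixed scale, which in turn is controlled by the linearized hard sphere semigroup. The splitting of the linearized operator into a compact and a dissipative part follows \cite{M,GMM}.

\subsubsection{Weak solutions}
We cannot multiply the equation by the sign of the error, since $f^s$ has no regularity. We justify this step through the classical fact that Gaussian convolution commutes with collisions of Maxwellian molecules \cite{Bo}. The same fact gives Theorem \ref{T4}(ii). For other Wasserstein stability estimates for hard spheres, see \cite{No,He}.

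\subsection{Outline of the paper}
Theorem \ref{T1} is proved in Section \ref{S2}. Section \ref{S3} collects estimates of the collision operator. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. The constants $c,C>0$ never depend on $s$.

\section{Lower bound and expansion of the kernel}\label{S2}

In this section $0<s<1$, and we write
\[
a=\log4,\qquad x=1-y^2,\qquad q=y^2/x,\qquad \vf=\vf_s(y)=(\pi-\theta)/2 .
\]
Since $\beta_s\beta_s'=yx^{-2s}(1+2sq)$ and $\sin\theta=2\sin\vf\cos\vf$, formula \eqref{bs} reads
\begin{equation}\label{b2}
4b_s(\theta)=\frac{2^{4s}x^{-2s}(1+2sq)\,y}{\sin\vf\,\cos\vf\,\vf_s'(y)},\qquad \vf_s'(y)=\int_0^1\frac{1-z^{1/s}}{G^{3/2}}\dd z .
\end{equation}
The first upper bound on $\vf_s'$ below is contained in the proof of \cite[Lemma 2.1]{HJYZ}. We repeat the argument because the value of $a$ matters.

\begin{lem}\label{L21}
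For $0<y<1$ one has $y\le\sin\vf\le(1+as)y$, $x\le C(\theta^2+\theta\sqrt s)$, and
\[
c(x+s)^{-1/2}\le\vf_s'(y)\le\min\big\{x^{-1/2}(1+as/x),\,4s^{-1/2}\big\}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{L21}]
We use
\begin{equation}\label{G}
(1-y^2z^2)(1-z^{1/s})\le G\le1-y^2z^2,\qquad \int_0^1(1-y^2z^2)^{-3/2}\dd z=x^{-1/2}.
\end{equation}
With $t=z^{1/s}$ this gives
\[
\vf_s'(y)-x^{-1/2}\le sx^{-3/2}\int_0^1\big((1-t)^{-1/2}-1\big)\frac{\mathrm dt}t=asx^{-3/2}.
\]
Integrating in $y$, and using \eqref{G} for the lower bound, we get $0\le\vf-\arcsin y\le asyx^{-1/2}$. The bounds on $\sin\vf$ follow from the concavity of the sine.

Next, $G=y^2(1-z^2)+x(1-z^{1/s})\ge1-z$ and $1-z^{1/s}\le\min\{1,(1-z)/s\}$. Hence $\vf_s'\le4s^{-1/2}$. On the interval $\frac{x+s}4\le1-z\le\frac{x+s}2$ we have $1-z^{1/s}\ge1-e^{-1/4}$ and $G\le2(x+s)$, which gives the lower bound on $\vf_s'$. Finally $\theta/2=\int_y^1\vf_s'\ge cx(x+s)^{-1/2}$, and the bound on $x$ follows.
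\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1}: \emph{The sign.} By Lemma \ref{L21}, $\cos\vf\le\sqrt x$. Thus
\[
\cos\vf\,\vf_s'(y)\le1+as+asq\le(1+as)(1+asq).
\]
Since $2^{4s}=e^{2as}\ge(1+as)^2$ and $a<2$, formula \eqref{b2} yields
\begin{equation}\label{b3}
4b_s(\theta)\ge\frac{1+2sq}{1+asq}=1+\frac{(2-a)sq}{1+asq}\ge1 .
\end{equation}

\textbf{Step 2}: \emph{Proof of \eqref{lower}.} For $\theta\le\frac\pi2$, Lemma \ref{L21} gives $y\ge\frac14$, so $q\ge1/(16x)$. Let $0<\kappa\le1$. If $\theta\le\kappa\sqrt s$, then $x\le C\theta\sqrt s$ and $\cos\vf\,\vf_s'\le2\theta s^{-1/2}$. By \eqref{b2},
\[
4b_s\ge c_1s\theta^{-2-2s}\ge c_1\kappa^{-2}
\]
with an absolute $c_1>0$. Fixing $\kappa$ with $c_1\kappa^{-2}\ge2$ gives \eqref{lower} in this range. If $\theta\ge\kappa\sqrt s$, then $sq\ge cs\theta^{-2}$, while $s\theta^{-2}$ and $\theta^{-2s}$ are bounded. Then \eqref{lower} follows from \eqref{b3}.

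\textbf{Step 3}: \emph{Proof of \eqref{bbar}.} The substitution $t=z^{1/s}$ gives
\[
\frac{\vf_s'(y)-x^{-1/2}}s=\int_0^1\Big(\frac{1-t}{(1-y^2t^{2s}-xt)^{3/2}}-\frac1{(1-y^2t^{2s})^{3/2}}\Big)t^{s-1}\dd t .
\]
By \eqref{G} the bracket lies between $-tx^{-3/2}$ and $((1-t)^{-1/2}-1)x^{-3/2}$. By dominated convergence the integral tends to $ax^{-3/2}$, locally uniformly in $y\in[0,1)$. Hence $\vf=\arcsin y+asyx^{-1/2}+o(s)$. Locally uniformly in $y\in(0,1)$ we obtain
\[
\frac{\sin\vf}y=1+as+o(s),\qquad \cos\vf\,\vf_s'=(1-asq)(1+as/x)+o(s)=1+as+o(s).
\]
By \eqref{b2}, $4b_s=1+2s(q-\log x)+o(s)$. For fixed $\theta$ we have $y\to\cos\frac\theta2$ by Lemma \ref{L21}, which proves \eqref{bbar}.
\end{proof}

\section{Estimates of the collision operator}\label{S3}

From now on $0\le s<\frac18$, so $\frac12<\gamma\le1$. A weight exponent $m$ is either $0$ or at least $1$. For measures $g,h$ and a nonnegative function $F$ of time, we write
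\[
\{g,h\}_m=|g|_m|h|_0+|g|_0|h|_m,\qquad [F]=\sup_{t\ge0}\int_t^{t+1}F(t')\dd t' .
\]
Let $\alpha$ be the azimuth of $\sigma$ around $u$, and set
\[
\br{Q_\theta(g,h),\phi}=\iint|u|^\gamma\int_0^{2\pi}\big(\phi(v')-\phi(v)\big)\dd\alpha\,g(\mathrm dv_*)h(\mathrm dv).
\]
We split $Q^s=H^s+P^s$, where $H^s$ has the kernel $\frac14|u|^\gamma$. By \eqref{upper} and Theorem \ref{T1},
\begin{equation}\label{P}
P^s=\int_0^\pi p_s(\theta)Q_\theta\dd\theta,\qquad 0\le p_s:=(b_s-\tfrac14)\sin\theta\le Cs\theta^{-1-2s}.
\end{equation}
The mean value theorem and $|v'-v|=|u|\sin\frac\theta2$ give
\begin{equation}\label{elem}
|\br{v'}^m-\br v^m|\le C\theta(\br v^m+\br{v_*}^m),\qquad \big||u|^\gamma-|u|\big|\le Cs\br u\log(e\br u).
\end{equation}
In particular, for $\beta>0$,
\begin{equation}\label{elem2}
|Q_\theta(g,h)|_m\le C\{g,h\}_{m+\gamma},\qquad |(H^s-Q^0)(g,h)|_m\le C_\beta\, s\{g,h\}_{m+1+\beta}.
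\end{equation}

We start with a Povzner inequality for a class of weights that is closed under truncation.

\begin{lem}\label{Lmom}
Let $2\le m_1\le m_2$. Let $\psi>0$ on $(0,\infty)$, with $x^{-m_1}\psi(x)$ nondecreasing and $x^{-m_2}\psi(x)$ nonincreasing. Put $w=\psi(\br v)$ and $\kappa_m=\pi\frac{m-2}{m+2}$. For $B=B^s$ and for $B=\frac14|u|^\gamma$,
\begin{equation}\label{pov}
\int B(w'+w'_*-w-w_*)\dd\sigma\le-\kappa_{m_1}\big(\br v^\gamma w+\br{v_*}^\gamma w_*\big)+C\big(\br{v_*}w+\br vw_*\big).
\end{equation}
If $m_1>2$ and $f$ is a solution with $|f|_0\ge1/A$ and $|f|_2\le A$, then
\begin{gather}
\br{f(t),w}\le\min\{e^{Ct},C\}\br{f(0),w},\qquad \big[\br{f,\br v^\gamma w}\big]\le C\br{f(0),w},\label{mom}\\
|f(t)|_{m_1}\le C(1+1/t)^{(m_1-2)/\gamma}.\label{prod}
\end{gather}
The constants depend only on $A,m_1,m_2$, and are locally bounded in these parameters.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Lmom}]
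Write $c_\theta=\cos\frac\theta2$ and $d_\theta=\sin\frac\theta2$. For a suitable origin of $\alpha$,
\[
|v'|^2=c_\theta^2|v|^2+d_\theta^2|v_*|^2+2c_\theta d_\theta|v\times v_*|\cos\alpha .
\]
Hence $\br{v'}\le c_\theta\br v+d_\theta\br{v_*}$, and likewise $\br{v'_*}\le d_\theta\br v+c_\theta\br{v_*}$. Let $X=\max\{\br v,\br{v_*}\}$. For $0<y\le x\le X$,
\[
\psi(x+y)\le(1+y/x)^{m_2}\psi(x)\le\psi(x)+Cxy\,\psi(X)X^{-2}.
\]
Also $\psi(\lambda x)\le\lambda^{m_1}\psi(x)$ for $\lambda\le1$. Therefore
\[
w'+w'_*\le(c_\theta^{m_1}+d_\theta^{m_1})(w+w_*)+C\theta\,\frac{\br{v_*}w+\br vw_*}{\br v+\br{v_*}} .
\]
Now \eqref{pov} follows from $b_s\ge\frac14$, $\int\theta b_s\dd\sigma\le C$, $\frac14\int(1-c_\theta^m-d_\theta^m)\dd\sigma=\kappa_m$, and
\[
|\br v^\gamma-\br{v_*}^\gamma|\le|u|^\gamma\le\br v+\br{v_*}.
\]

Let $m_1>2$. The function $\psi_n=\min\{\psi,nx^2\}$ satisfies the hypotheses with exponents $2$ and $m_2$. The corresponding weight $w_n$ differs from $n\br v^2$ by a compactly supported Lipschitz function. By conservation of energy it is an admissible test function down to $t=0$. By \eqref{pov}, $\br{f(t),w_n}\le e^{Ct}\br{f(0),w_n}$, and we let $n\to\infty$. For $t>0$ we may test with $w$ itself. Since $w\le\delta\br v^\gamma w+C_\delta\psi(1)$ for every $\delta>0$,
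\[
\frac{\mathrm d}{\mathrm dt}\br{f,w}+c\br{f,\br v^\gamma w}\le C\psi(1).
\]
As $\psi(1)\le A\br{f(0),w}$, this proves \eqref{mom}. For $\psi=x^{m_1}$, H\"older's inequality gives $|f|_{m_1+\gamma}\ge c|f|_{m_1}^{1+\gamma/(m_1-2)}$. Then \eqref{prod} follows by comparison with the resulting ordinary differential equation.
\end{proof}

Next we introduce a regularization. Let $\rho_r\ge0$ be a standard mollifier supported in $\{|z|\le r\}$, and put $J_rh=\chi_r\,(\rho_r*h)$ with $\chi_r=(1+r\br v)^{-1}$.

\begin{lem}\label{LJ}
For $0<r\le1$,
\[
|h-J_rh|_m+r|J_rh|_{m+1}+r|\nabla J_rh|_m+r^2|\nabla J_rh|_{m+1}\le C\omega_m(h;r).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{LJ}]
The first two terms are controlled because $|h-\rho_r*h|_m\le\omega_m(h;r)$ and $1-\chi_r=r\br v\chi_r\le\min\{1,r\br v\}$. The last two terms add up to $r|\chi_r^{-1}\nabla J_rh|_m$. Since $|\nabla\chi_r|\le r\chi_r$, this is at most $r|\nabla\rho_r*h|_m+Cr^2|h|_m$. It remains to use $\int\nabla\rho_r=0$ and $r|h|_m\le\omega_m(h;r)$.
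\end{proof}

The following lemma replaces the $W^{1,1}$ estimates of \cite{DM,HJYZ}. The change of variables in its proof is that of the cancellation lemma \cite{ADVW}. For fixed $k>2$ and $s>0$ put
\[
\Ns(h)=s\int_0^1\omega_{k+1}(h;r)\,r^{-1-4s}\dd r\ \ge\ s|h|_{k+1},
\]
and set $\mathcal N_0=0$.

\begin{lem}\label{Lang}
For a measure $g$, a function $h$ and $0<\theta<\pi$,
\begin{equation}\label{ang}
|Q_\theta(g,h)|_m\le C|g|_2\,\omega_{m+1}\big(h;\sqrt{\theta/\pi}\big)+C\theta|g|_{m+\gamma}|h|_0 .
\end{equation}
Consequently,
\begin{equation}\label{res}
|P^s(g,h)|_k\le C|g|_2\,\Ns(h)+Cs|g|_{k+\gamma}|h|_0,\qquad |(H^s-Q^0)(h,h)|_k\le C|h|_0\,\Ns(h).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{Lang}]
We first show that, for smooth $h$,
\begin{equation}\label{ang0}
|Q_\theta(g,h)|_0\le C\theta|g|_2\big(|h|_1+|\nabla h|_2\big).
\end{equation}
By \eqref{elem2} we may assume $\theta\le1$. Take first $g=\delta_0$, and put $F=|v|^\gamma h$. When $v_*=0$, the vector $v'$ has length $c_\theta|v|$ and makes the angle $\theta/2$ with $v$. Let $\mathcal A_\vartheta F(v)$ be the mean of $F$ over the circle of vectors of length $|v|$ at angle $\vartheta$ from $v$. The operator $\mathcal A_\vartheta$ is symmetric and preserves integrals. Hence
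\begin{equation}\label{dens}
Q_\theta(\delta_0,h)=2\pi\big(c_\theta^{-3}(\mathcal A_{\theta/2}F)(\cdot/c_\theta)-F\big).
\end{equation}
Integration along great circles and along rays gives
\[
|\mathcal A_{\theta/2}F-F|\le\int_0^{\theta/2}\mathcal A_\vartheta(|v||\nabla F|)\dd\vartheta,\qquad |c_\theta^{-3}F(\cdot/c_\theta)-F|_0\le|\log c_\theta|\,|3F+v\cdot\nabla F|_0 .
\]
After a translation we obtain $|Q_\theta(\delta_{v_*},h)|_0\le C\theta\int|u|^\gamma(|h|+|u||\nabla h|)\dd v$. Integrating against $|g|(\mathrm dv_*)$ gives \eqref{ang0}.

Let $w=\br v^m$. The identity $w'\phi'-w\phi=w(\phi'-\phi)+(w'-w)\phi'$ and \eqref{elem} give
\[
|Q_\theta(g,h)|_m\le|Q_\theta(g,wh)|_0+C\theta\{g,h\}_{m+\gamma}.
\]
Put $r=\sqrt{\theta/\pi}$. Apply \eqref{elem2} to $w(h-J_rh)$ and \eqref{ang0} to $wJ_rh$. Then
\[
|Q_\theta(g,wh)|_0\le C|g|_2\big(|h-J_rh|_{m+1}+r^2|J_rh|_{m+1}+r^2|\nabla J_rh|_{m+2}\big).
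\]
Lemma \ref{LJ} and $\theta|h|_{m+\gamma}\le\pi\omega_{m+1}(h;r)$ now give \eqref{ang}. Integration against $p_s$ gives the first bound in \eqref{res}. The second follows from \eqref{elem} and $\int_0^1\min\{1,r\br v\}\frac{\mathrm dr}r=\log(e\br v)$.
\end{proof}

Finally, for $0<\ep\le1$ let $\Gamma_\ep$ be the centered Gaussian density with covariance $\ep^2I$, and write $h_\ep=h*\Gamma_\ep$. For every measure $h$ we have $|h_\ep|_m\le(1+C\ep)|h|_m$. By lower semicontinuity, $|h_\ep|_m\to|h|_m$ as $\ep\to0$.

\begin{lem}\label{LG}
Let $\mathcal C_\theta(g,h)=Q_\theta(g,h)_\ep-Q_\theta(g_\ep,h_\ep)$. For measures $g,h$ and $0\le\beta\le1$,
\begin{align}
|Q_\theta(g,h)_\ep|_m&\le C(\theta/\ep)^\beta\{g,h\}_{m+\gamma+\beta},\label{Ga}\\
|\mathcal C_\theta(g,h)|_m&\le C\ep^\gamma\{g,h\}_m .\label{Gb}
\end{align}
If $\Phi$ is locally Lipschitz with $|\Phi|\le\ep\br v^m$ and $|\nabla\Phi|\le\br v^m$, then
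\begin{equation}\label{Gc}
|\br{h,\Phi}|\le C\int_0^\ep|h_\delta|_m\dd\delta .
\end{equation}
If $s=0$, then
\begin{equation}\label{Gd}
|\mathcal C_\theta(g,h)|_m+|\mathcal C_\theta(h,g)|_m\le C|g|_m\int_0^\ep|h_\delta|_m\dd\delta .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LG}]
Let $W(v,v_*)=(\br v^2+\br{v_*}^2)^{m/2}$. The bound \eqref{Ga} follows from
\[
|\tau_{v'}\Gamma_\ep-\tau_v\Gamma_\ep|_m\le C\min\{1,\theta|u|/\ep\}\,W(v,v_*).
\]

Consider the operator $\mathcal A\Psi(v,v_*)=\frac1{2\pi}\int\Psi(v',v'_*)\dd\alpha$. In the variables $(v+v_*,u)$ it is $\mathcal A_\theta$ acting on $u$. By the Funk--Hecke formula, it is a multiple of the identity on the functions that are spherical harmonics of a given degree in $u/|u|$. Convolution with $\Gamma_\ep\otimes\Gamma_\ep$ commutes with rotations of $u$, so it preserves these subspaces. The two operators therefore commute on $L^2(\R^6)$, and by duality on finite measures.

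Let $\mathcal T\Psi$ be $2\pi$ times the first marginal of $\mathcal A\Psi-\Psi$. Since $W$ is a collision invariant, $\mathcal T$ is bounded from $L^1(W)$ to $L^1_m$, uniformly in $\theta$. We have $Q_\theta(g,h)=\mathcal T(|u|^\gamma h\otimes g)$. The commutation gives
\[
\mathcal C_\theta(g,h)=\iint\mathcal T\Theta_{v,v_*}\,g(\mathrm dv_*)h(\mathrm dv),
\]
where
\[
\Theta_{v,v_*}(x,x_*)=\big(|v-v_*|^\gamma-|x-x_*|^\gamma\big)\Gamma_\ep(x-v)\Gamma_\ep(x_*-v_*).
\]
The first factor is at most $(|x-v|+|x_*-v_*|)^\gamma$ in absolute value. Thus $\|\Theta_{v,v_*}\|_{L^1(W)}\le C\ep^\gamma W(v,v_*)$, which proves \eqref{Gb}.

Since $\partial_\delta h_\delta=\delta\Delta h_\delta$,
\[
\br{h,\Phi}=\br{h_\ep,\Phi}+\int_0^\ep\delta\,\br{\nabla h_\delta,\nabla\Phi}\dd\delta .
\]
By the semigroup property, $|h_\ep|_m\le C|h_\delta|_m$ and $\delta|\nabla h_\delta|_m\le C|h_{\delta/2}|_m$ for $\delta\le\ep$. This proves \eqref{Gc}.

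If $\gamma=1$, differentiation of $\Theta$ gives $\|\nabla_{v,v_*}\Theta_{v,v_*}\|_{L^1(W)}\le CW(v,v_*)$. For $|\phi|\le\br v^m$, the function $\Phi(v)=\int\br{\mathcal T\Theta_{v,v_*},\phi}\,g(\mathrm dv_*)$ then satisfies the hypotheses of \eqref{Gc} after division by $C|g|_m$. The same holds with the roles of $v$ and $v_*$ exchanged, and \eqref{Gd} follows.
\end{proof}

\section{Uniform-in-time estimate in \texorpdfstring{$L^1_k$}{L1k} norm}\label{S4}

We write $L^s_SD=H^s(S,D)+H^s(D,S)=K^s_SD-\nu^s_SD$, where $\nu^s_S=\pi|\cdot|^\gamma*S$ and
\[
\br{K^s_SD,\phi}=\frac14\int|u|^\gamma(\phi'+\phi'_*-\phi_*)\dd\sigma\,S(\mathrm dv_*)D(\mathrm dv).
\]
We use two known results on hard spheres. In both, $k>2$, and by scaling and translation the constants $C,\lambda>0$ depend only on $k$ and $A$.
\begin{itemize}
\item Lu and Mouhot \cite[Theorem 1.5]{LM2}. If $g$ is a hard sphere solution with $g(0)\in\X_A$, and $M$ is the Maxwellian with the same mass, momentum and energy, then
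\begin{equation}\label{LM}
|g(t)-M|_2\le Ce^{-\lambda t}.
\end{equation}
\item Gualdani, Mischler and Mouhot \cite[Theorem 4.2]{GMM}, for functions independent of position. If $M\in\X_A$ is a Maxwellian, then $L=L^0_M$ generates a strongly continuous semigroup on $L^1_k$, and
\begin{equation}\label{GMM}
|e^{tL}h|_k\le C|h|_k,\qquad\text{with}\quad |e^{tL}h|_k\le Ce^{-\lambda t}|h|_k\ \text{ if }\int(1,v,|v|^2)h\dd v=0 .
\end{equation}
\end{itemize}

All our error equations have the form
\begin{equation}\label{lin}
\partial_tD=L^s_SD+P^s(f,D)+R,\qquad f\ge0,\quad S\ge0,
\end{equation}
in the same weak sense as \eqref{BE}. Differential inequalities are understood after integration between any two times. The estimate \eqref{KP} below is the classical one for cutoff kernels; see \cite{DB,MW}.

\begin{lem}\label{LK}
Let $m=0$ or $m\ge2$. Suppose that \eqref{lin} holds on a compact time interval on which $|f|_{m+2}$, $|S|_{m+2}$ and $|D|_{m+2}$ are bounded and $|R|_m$ is integrable. Then
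\begin{equation}\label{kato}
\frac{\mathrm d}{\mathrm dt}|D|_m\le|K^s_SD|_m-|\nu^s_SD|_m+Cs\{f,D\}_{m+\gamma}+|R|_m .
\end{equation}
Moreover $|K_S^sD|_0\le C|S|_1|D|_1$. For $m\ge2$ and any measures $S\ge0$ and $D$,
\begin{equation}\label{KP}
|K^s_SD|_m-|\nu^s_SD|_m\le-\kappa_m|S|_0|D|_{m+\gamma}+C|S|_m|D|_m+C|S|_{m+\gamma}|D|_0 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LK}]
Let $w=\br v^m$. Convolve \eqref{lin} with $\Gamma_\ep$. By \eqref{Ga} the right side becomes integrable in time with values in $L^1_m$, so we may multiply by $\phi=w\sgn D_\ep$. As $f_\ep\ge0$, \eqref{elem} gives
\[
\br{Q_\theta(f_\ep,D_\ep),\phi}\le\br{Q_\theta(f_\ep,|D_\ep|),w}\le C\theta\{f,D\}_{m+\gamma}.
\]
We use either this bound together with \eqref{Gb}, or \eqref{Ga} with $\beta=1$. The result is
\[
\br{Q_\theta(f,D)_\ep,\phi}\le C\theta\{f,D\}_{m+\gamma}+C\min\{\ep^\gamma,\theta/\ep\}\{f,D\}_{m+2}.
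\]
Integrate against $p_s$, splitting the last term at $\theta=\ep^2$. This gives
\[
\br{P^s(f,D)_\ep,\phi}\le Cs\{f,D\}_{m+\gamma}+C\ep^{1-8s}\{f,D\}_{m+2}.
\]
The function $\nu=\nu^s_S\ge0$ is $\gamma$-H\"older continuous, so $|(\nu D)_\ep-\nu D_\ep|_m=O(\ep^\gamma)$. Hence
\[
\br{(\nu D)_\ep,\phi}=|(\nu D)_\ep|_m+O(\ep^\gamma).
\]
The remaining terms are at most $(1+C\ep)(|K^s_SD|_m+|R|_m)$. Integrating in time and letting $\ep\to0$ proves \eqref{kato}.

The bound on $|K^s_SD|_0$ is immediate. The left side of \eqref{KP} is at most
\[
\frac14\int|u|^\gamma\big((w'+w'_*-w-w_*)+2w_*\big)\dd\sigma\,S(\mathrm dv_*)|D|(\mathrm dv).
\]
We conclude by \eqref{pov} and $|u|^\gamma\le\br v+\br{v_*}^\gamma$.
\end{proof}

\begin{lem}\label{L0}
If $0\le\fin\in L^1_m$ with $m\ge2$, then $|f^s(t)-\fin|_m\to0$ as $t\to0$, uniformly in $0\le s<\frac18$ and in the choice of solution.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L0}]
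Write $f=f^s$ and let $h\in C_c^\infty$. Then $D=f-h$ solves \eqref{lin} with $S=0$ and $R=H^s(f,f)+P^s(f,h)$. By \eqref{ang0} and \eqref{kato} with exponent $0$, we have $|f(t)-h|_0\le|\fin-h|_0+C_ht$. By density, $|f(t)-\fin|_0\to0$ uniformly. For every $n\ge1$,
\begin{align*}
|f(t)-\fin|_m&=|f(t)|_m-|\fin|_m+2|(\fin-f(t))_+|_m\\
&\le(e^{Ct}-1)|\fin|_m+2n^m|f(t)-\fin|_0+2\int_{\br v>n}\fin\br v^m\dd v .
\end{align*}
Here we used \eqref{mom}, or conservation of energy if $m=2$. Let $t\to0$ and then $n\to\infty$.
\end{proof}

Fix $k>2$. For a time interval $I$ put $\|h\|_I=\sup_{t\in I}|h(t)|_k+[\mathbf 1_I|h|_{k+\gamma}]$. The next lemma contains the large-time argument.

\begin{lem}\label{Llin}
For $A\ge1$ there is $\eta=\eta(k,A)>0$ with the following property. Let \eqref{lin} hold on $(0,\infty)$ with $|S|_0\ge1/A$, and let the mass, momentum and energy of $D$ be constant. Assume that for each $h\in\{f,S,D\}$ the moment $|h|_{k+2}$ is locally bounded on $(0,\infty)$ and
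\[
\|h\|_{(0,\infty)}+\sup_{t\ge1}|h(t)|_{k+2}\le A .
\]
Let $1\le T\le T'\le\infty$ with $T$ finite, and suppose that $|S-M|_{k+1}\le\eta$ on $[T,T')$ for some Maxwellian $M\in\X_A$. Then
\[
\|D\|_{(0,T')}\le C(k,A,T)\,\mathcal E,\qquad \mathcal E=\limsup_{t\to0}|D(t)|_k+[|R|_k]+s .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{Llin}]
\textbf{Step 1}: \emph{Bounded times.} By Lemma \ref{LK},
\begin{equation}\label{gron}
\frac{\mathrm d}{\mathrm dt}|D|_k+c|D|_{k+\gamma}\le C|S|_{k+\gamma}|D|_k+Cs\{f,D\}_{k+\gamma}+|R|_k .
\end{equation}
Since $[|S|_{k+\gamma}]+[\{f,D\}_{k+\gamma}]\le C$, Gronwall's inequality gives $\|D\|_{(0,T]}\le C(k,A,T)\mathcal E$. In the remaining steps the constants depend only on $k$ and $A$. We write $I=[T,T')$ and $L=K-\nu$ for $L^0_M=K^0_M-\nu^0_M$.

\textbf{Step 2}: \emph{Dissipativity up to a mollified term.} We claim that there is $\ep_0(k,A)>0$ such that, for $\ep\le\ep_0$ and every measure $h$ with $|h|_{k+1}<\infty$,
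\begin{equation}\label{diss}
|Kh|_k-|\nu h|_k\le-c|h|_{k+1}+C|h_\ep|_0 .
\end{equation}
By \eqref{KP}, $|K\delta_v|_k\le\nu(v)\br v^k-c\br v^{k+1}$ for large $|v|$. Also $\nu\ge c\br v$ everywhere. So there are $c_0>0$ and a compactly supported continuous function $0\le\chi\le1$ such that
\begin{equation}\label{far}
(1-\chi(v))|K\delta_v|_k\le\nu(v)\br v^k-c_0\br v^{k+1}\qquad\text{for all }v .
\end{equation}
Next, $K\delta_v=\tau_v(K^0_{\tau_{-v}M}\delta_0)$. By the change of variables behind \eqref{dens}, the map $g\mapsto K^0_g\delta_0$ is bounded from $L^1_{k+1}$ into the function space $L^1_k$. Translations are continuous on these spaces. Hence $\Psi(v)=\chi(v)K\delta_v$ is bounded and uniformly continuous with values in $L^1_k$, uniformly over the compact family of Maxwellians in $\X_A$. Now write
\[
Kh=\int(1-\chi(v))K\delta_v\,h(\mathrm dv)+\int\Psi h_\ep\dd v+\int(\Psi-\Psi*\Gamma_\ep)\,h(\mathrm dv).
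\]
The first term is bounded by \eqref{far} and the second by $C|h_\ep|_0$. For small $\ep$ the third is bounded by $\frac{c_0}2|h|_0$. This proves \eqref{diss}.

\textbf{Step 3}: \emph{Estimate of $D$ by $D_\ep$.} On $I$, replace $K^s_S,\nu^s_S$ in \eqref{kato} by $K,\nu$. By \eqref{elem} and the bound on the moments of order $k+2$, this costs at most $Cs+C\eta|D|_{k+1}$. For small $\eta$, \eqref{diss} gives
\[
\frac{\mathrm d}{\mathrm dt}|D|_k+c|D|_{k+1}\le C|D_\ep|_0+Cs+|R|_k .
\]
The quantity $Y=\sup_I|D|_k+[\mathbf 1_I|D|_{k+1}]$ is finite. Integrating the last inequality yields
\begin{equation}\label{Y1}
Y\le C\Big(|D(T)|_k+\sup_I|D_\ep|_0+[|R|_k]+s\Big).
\end{equation}

\textbf{Step 4}: \emph{Estimate of $D_\ep$.} We have $\partial_tD_\ep=LD_\ep+Z$, where
\[
Z=\big((L^s_S-L)D\big)_\ep+\big((LD)_\ep-LD_\ep\big)+P^s(f,D)_\ep+R_\ep .
\]
The first term is estimated by \eqref{elem2}. For the second we use \eqref{Gb} for hard spheres and $|M_\ep-M|_{k+1}\le C\ep$. For the third we use \eqref{Ga} with $\beta=1$. Thus, on $I$,
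\[
|Z|_k\le C(\eta+\ep)|D|_{k+1}+Cs/\ep+C|R|_k .
\]
The mass, momentum and energy of $Z$ vanish, because those of $D_\ep$ are constant. Moreover $D_\ep$ is absolutely continuous in $L^1_k$ and continuous in $L^1_{k+1}$, which lies in the domain of $L$. Duhamel's formula and \eqref{GMM} give
\[
\sup_I|D_\ep|_k\le C\big(|D(T)|_k+(\eta+\ep)Y+s/\ep+[|R|_k]\big).
\]
Insert this in \eqref{Y1}, and fix $\ep=\eta$ so small that the term in $Y$ is absorbed. Together with Step 1 this proves the lemma.
\end{proof}

\begin{lem}\label{Lstab}
Let $f$ be a solution with parameter $0\le s<\frac18$ and $f(0)\in\X_A$. Let $g$ be a hard sphere solution with $g(0)\in L^1_k\cap\X_A$. Then
\[
\|f-g\|_{(0,\infty)}\le C(k,A)\big(d_0+[\Ns(g)]\big),\qquad d_0=\limsup_{t\to0}|f(t)-g(t)|_k .
\]
If $f(0)$ is a function, then $d_0=|f(0)-g(0)|_k$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Lstab}]
The last assertion follows from Lemma \ref{L0}. Let $\mathcal E_1=d_0+[\Ns(g)]$, which we may assume finite. The difference $D=f-g$ solves \eqref{lin} with
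\begin{equation}\label{SR}
S=\tfrac12(f+g),\qquad R=P^s(f,g)+(H^s-Q^0)(g,g),\qquad |R|_k\le C\Ns(g)+Cs|f|_{k+\gamma},
\end{equation}
where the bound comes from \eqref{res}. Let $M$ be the Maxwellian of $g$. By Lemma \ref{Lmom}, the moment hypotheses of Lemma \ref{Llin} hold with a larger $A$, and $\mathcal E\le C\mathcal E_1$. For $t\ge1$, \eqref{prod} and \eqref{LM} give
\[
|S-M|_{k+1}^2\le|S-M|_{2k}|S-M|_2\le C\big(e^{-\lambda t}+|D|_k\big).
\]
So there are $T\ge1$ and $\delta>0$, depending on $k$ and $A$, such that $|S(t)-M|_{k+1}\le\eta$ whenever $t\ge T$ and $|D(t)|_k\le2\delta$.

Let $T'\ge T$ be maximal with $|D|_k\le2\delta$ on $[T,T')$. By Lemma \ref{Llin}, $\|D\|_{(0,T')}\le C_1\mathcal E_1$. If $C_1\mathcal E_1>\delta$, the assertion is immediate from \eqref{mom}. Otherwise $|D|_k\le\delta$ on $(0,T')$. If $T'$ were finite, \eqref{gron} started just before $T'$ would give $|D|_k\le2\delta$ slightly beyond $T'$. Hence $T'=\infty$.
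\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1}: \emph{Propagation of the modulus.} Let $g$ be a hard sphere solution with $g(0)\in L^1_k\cap\X_{2A}$. Its translates are also solutions. Lemma \ref{Lstab} with $s=0$ gives
\begin{equation}\label{trans}
\sup_{t\ge0}|\tau_zg-g|_k+[|\tau_zg-g|_{k+1}]\le C|\tau_zg(0)-g(0)|_k,\qquad|z|\le1 .
\end{equation}
For $|z|\le r$, write $\tau_zg-g=\tau_{z'}(\tau_{z-z'}g-g)+(\tau_{z'}g-g)$ and average over $|z'-z/2|\le r/2$. This gives
\[
\sup_{|z|\le r}|\tau_zg-g|_{k+1}\le Cr^{-3}\int_{|z|\le r}|\tau_zg-g|_{k+1}\dd z,
\]
and the right side can be integrated in time by \eqref{trans}. For the other part of the modulus we apply \eqref{mom} with $\psi(x)=x^k\min\{1,rx\}$. Altogether,
\begin{equation}\label{modp}
[\omega_{k+1}(g;r)]\le C\omega_k(g(0);r),\qquad 0<r\le1 .
\end{equation}

\textbf{Step 2}: \emph{The comparison solution.} Write $\omega(r)=\omega_k(\fin;r)$, $\Lambda=\Lambda_k(\fin;s)$ and $r_s=e^{-1/s}$. Then $\omega(r_s)\le\Lambda$. By \eqref{mom} it suffices to treat the case in which $\Lambda$ is small in terms of $k$ and $A$. Let $g$ be the hard sphere solution with $g(0)=J_{r_s}\fin\ge0$. By Lemma \ref{LJ}, $|g(0)-\fin|_k\le C\omega(r_s)$, so $g(0)\in\X_{2A}$.

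Any function $h$ satisfies $\omega_k(h;r)\le C|h|_k$ and $\omega_k(h;r)\le Cr(|\nabla h|_k+|h|_{k+1})$. With Lemma \ref{LJ} this gives
\[
\omega_k(g(0);r)\le C\omega(r)\quad(r\ge r_s),\qquad \omega_k(g(0);r)\le C\frac r{r_s}\omega(r_s)\quad(r\le r_s).
\]
Since $r_s^{-4s}=e^4$, we deduce from \eqref{modp} that
\[
[\Ns(g)]\le Cs\int_0^1\omega_k(g(0);r)r^{-1-4s}\dd r\le C\Lambda+Cs\,\omega(r_s).
\]
Together with Lemma \ref{Lstab} for the pair $f^0,g$, this yields
\begin{equation}\label{comp}
\sup_{t\ge0}|f^0-g|_k+[\Ns(g)]\le C\Lambda .
\end{equation}
Lemma \ref{Lstab} for the pair $f^s,g$ gives $\sup_t|f^s-g|_k\le C\Lambda$, and \eqref{main} follows. Finally $\Lambda\le s\int_0^1\omega(r)\frac{\mathrm dr}r=s\mathcal D$.
\end{proof}

\section{Optimality of the rate}\label{S5}

In this section $0<s<\frac18$, and constants may depend on $\fin$. Call $\phi$ \emph{$s$-admissible} if $|\phi|\le1$ and $\Lip\phi\le e^{2/s}$. For such $\phi$ put
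\[
I(g,h)=\br{(Q^s-Q^0)(g,h),\phi}.
\]
The next lemma reduces lower bounds on $\Delta(s)$ to a computation at time zero.

\begin{lem}\label{Llow}
Let $0\le\fin\in L^1_2$ and let $\phi$ be $s$-admissible. Then
\begin{equation}\label{low1}
\Big|\int_0^tI(f^0,f^0)\dd t'\Big|\le C\Delta(s),\qquad0\le t\le1 .
\end{equation}
If $\fin$ has compact support, then
\begin{equation}\label{low2}
\Delta(s)\ge c\,I(\fin,\fin)^2/\Lambda_3(\fin;s).
\end{equation}
The constants do not depend on $\phi$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Llow}]
By \eqref{P} and $|\phi'-\phi|\le2\min\{1,e^{2/s}\theta|u|\}$,
\[
\int B^s|\phi'-\phi|\dd\sigma\le C|u|^\gamma\big(1+(e^{2/s}|u|)^{2s}\big)\le C\br v\br{v_*}.
\]
Hence $|\br{Q^s(f^s,f^s)-Q^s(f^0,f^0),\phi}|\le C|f^s-f^0|_1$. Subtracting the two weak formulations gives \eqref{low1}.

Next we claim that
\begin{equation}\label{Ibd}
|I(g,h)|\le C|g|_2\,\Lambda_2(h;s).
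\end{equation}
For the angles $\theta\ge\pi e^{-2/s}$ in $P^s$, this follows from \eqref{ang} with $m=0$. The smaller angles contribute at most $Cs|g|_2|h|_2$ by the Lipschitz bound on $\phi$. So does $H^s-Q^0$, by \eqref{elem2}. As $s|h|_2\le2\Lambda_2(h;s)$, the claim follows.

Let $\fin$ have compact support, and write $\Lambda_3=\Lambda_3(\fin;s)$. The operator $Q^0$ commutes with translations. By \eqref{elem2}, \eqref{mom} and \eqref{trans} with $k=3$,
\[
\omega_2(Q^0(f^0,f^0);r)\le C\sup_{|z|\le r}|\tau_zf^0-f^0|_3+Cr\le C\omega_3(\fin;r).
\]
So $h=f^0(t)-\fin$ satisfies $\Lambda_2(h;s)\le Ct\Lambda_3$ and $|h|_2\le Ct$. Put $I_0=I(\fin,\fin)$. Then $I(f^0,f^0)-I_0=I(f^0,h)+I(h,\fin)$. By \eqref{Ibd} and \eqref{low1}, there is $C_1$ such that
\[
|I_0|\le C_1\Lambda_3,\qquad t|I_0|\le C\Delta(s)+C_1t^2\Lambda_3\quad(0\le t\le1).
\]
The choice $t=|I_0|/(2C_1\Lambda_3)$ proves \eqref{low2}.
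\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In (i) and (ii) the datum will vanish outside the cube $\mathcal Q=(0,\frac12)^3$ and be independent of $v_2$ inside it. The test function will be nonnegative and will vanish where $\fin>0$. On $\mathcal Q\times\mathcal Q$ we have $|u|<1$, so $B^s-B^0\ge|u|(b_s-\frac14)\ge0$. By \eqref{lower},
\begin{equation}\label{Ilow}
I(\fin,\fin)\ge cs\int_0^{\pi/2}\iint_{|u_2|\ge1/8}\fin(v)\fin(v_*)\int_0^{2\pi}\phi(v')\dd\alpha\dd v_*\dd v\,\frac{\mathrm d\theta}\theta .
\end{equation}
For each $v$, the set $\{v_*:|u_2|\ge\frac18\}$ carries at least half of the mass. For a suitable origin of $\alpha$,
\begin{equation}\label{v1}
v_1'=v_1-u_1\sin^2\tfrac\theta2+\tfrac12(u_2^2+u_3^2)^{1/2}\sin\theta\cos\alpha .
\end{equation}

\textbf{Proof of (i).} Let
\[
\fin=8\,\Omega'(2v_1)\mathbf 1_{\mathcal Q},\qquad \phi=\min\{1,e^{2/s}(v_1)_-\},
\]
where $x_-=\max\{-x,0\}$. Since $\Omega'$ is nonincreasing, a translation by $r$ in $v_1$ changes $\fin$ by $2\Omega(\min\{2r,1\})$ in $L^1$. The other directions and the tail term contribute $O(r)$, and $r\le\Omega(r)$ by concavity. So $\omega_k(\fin;\cdot)$ is comparable to $\Omega$ for every $k$.

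Suppose that $e^{-1/s}\le\theta\le\frac1{20}$, $v_1\le\theta/100$, $|u_2|\ge\frac18$ and $\cos\alpha\le-\frac12$. By \eqref{v1},
\[
v_1'\le\frac\theta{100}+\frac{\theta^2}8-\frac{\sin\theta}{32}\le-\frac\theta{100},
\]
so $\phi(v')=1$. The set $\{v_1\le\theta/100\}$ has mass $\Omega(\theta/50)\ge\Omega(\theta)/50$. By \eqref{Ilow},
\[
I(\fin,\fin)\ge cs\int_{e^{-1/s}}^{1/20}\Omega(\theta)\frac{\mathrm d\theta}\theta\ge c\,\Lambda_3(\fin;s).
\]
The last step holds because the integral is at least $\frac1{20}-e^{-8}$, while the omitted integral over $[\frac1{20},1]$ is at most $\log20$. Now (i) follows from \eqref{low2}.

\textbf{Proof of (ii).} For $j\ge1$ choose $s_j\le1/(20j)$ with $\mu(s_j)\le8^{-j}$, and put $N_j=e^{1/s_j}$. Let
\[
E=\bigcup_{j\ge1}\big\{v\in\mathcal Q:\ 2^{-j-1}<v_3<2^{-j},\ \sin(N_jv_1)>0\big\}.
\]
Let $\zeta_j$ be the symmetric tent function of height $1$ supported on $[2^{-j-1},2^{-j}]$. Then $\phi=(\sin N_jv_1)_-\,\zeta_j(v_3)$ is $s_j$-admissible and vanishes on $E$.

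The points $v\in E$ with $\zeta_j(v_3)\ge\frac12$ form a set of measure at least $c2^{-j}$. Take such a $v$, and suppose that $|u_2|\ge\frac18$ and $100/N_j\le\theta\le2^{-j-4}$. Then $\zeta_j(v_3')\ge\frac38$. By \eqref{v1}, $N_jv_1'=\xi_0+\xi\cos\alpha$ with $\xi\ge\pi$. For uniformly distributed $\alpha$, the law of $\xi\cos\alpha$ has density at least $1/(\pi\xi)$ on $[-\xi,\xi]$. This interval contains at least $\xi/(2\pi)$ full periods of the sine. Hence $\int\phi(v')\dd\alpha\ge c$, and \eqref{Ilow} gives
\[
I(\fin,\fin)\ge c\,2^{-j}s_j\log\frac{N_j}{100\cdot2^{j+4}}\ge\frac c2\,2^{-j}.
\]
As $\Lambda_3(\fin;s)\le C$, \eqref{low2} yields $\Delta(s_j)\ge c4^{-j}\ge c2^j\mu(s_j)$.

\textbf{Proof of (iii).} A function $\phi\in C_c^\infty$ with $|\phi|\le1$ is $s$-admissible for all small $s$. By \eqref{bbar}, $(B^s-B^0)/s\to|u|(\bar b-\log|u|)$. By \eqref{upper} and \eqref{elem},
\[
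s^{-1}|B^s-B^0||\phi'-\phi|\le C_\phi\br u^2\theta^{-5/4},
\]
which is integrable on the sphere. Suppose that $\Delta(s)/s\to0$ along a sequence $s\to0$. Then \eqref{low1} and dominated convergence give $\int_0^t\br{\bar Q(f^0,f^0),\phi}\dd t'=0$ for all $t\le1$. Since $f^0$ is continuous in $L^1_2$, we get $\bar Q(\fin,\fin)=0$. This proves the first assertion.

For $\fin=\lambda^{-3}h(\cdot/\lambda)$, scaling gives
\[
\br{\bar Q(\fin,\fin),\phi(\cdot/\lambda)}=\lambda\br{\bar Q(h,h)-4(\log\lambda)Q^0(h,h),\phi}.
\]
If this vanishes identically for two values of $\lambda$, then $Q^0(h,h)=0$. So $h$ is a stationary solution, and it is a Maxwellian by \eqref{prod} and \eqref{LM}.
\end{proof}

\section{Finite energy data and estimate in Wasserstein distance}\label{S6}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
Near $t=0$ we adapt the uniqueness argument of \cite{MW}; see also \cite{LM1}. For $m=0,2$ and $0<t\le2$ put
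\[
x_m(t)=\limsup_{s\to0}\ \sup_{[0,t]}|f^s-f^0|_m .
\]
These functions are bounded and nondecreasing, and $x_m(0+)=0$ by Lemma \ref{L0}.

Fix $0<t_0\le1$. Apply \eqref{comp} with $k=3$ to the datum $f^0(t_0)$. For small $s$ this gives a hard sphere solution $g$ on $[t_0,\infty)$, depending on $s$, such that
\[
\sup_{t\ge t_0}|f^0-g|_3+[\Ns(g(t_0+\cdot))]\to0\qquad(s\to0).
\]
We use Lemma \ref{LK} on $[t_0,2]$ for $D=f^s-g$, with $S$ and $R$ as in \eqref{SR}. By \eqref{prod}, the time integrals of $|R|_3$ and $s\{f^s,D\}_3$ tend to zero. Also $|S(t)|_{2+\gamma}\le C/t$ for small $s$, with $C$ independent of $t_0$. Letting $s\to0$ gives
\[
x_0(t)\le x_0(t_0)+C\int_{t_0}^tx_2(t')\dd t',\qquad x_2(t)\le x_2(t_0)+C\int_{t_0}^t\Big(x_2(t')+\frac{x_0(t')}{t'}\Big)\dd t' .
\]
Let $t_0\to0$. The first inequality gives $x_0(t)\le Ctx_2(t)$. The second then gives $x_2(t)\le C\int_0^tx_2$. Hence $x_2=0$ on $(0,2]$.

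By \eqref{prod} and interpolation, $\sup_{[1,2]}|f^s-f^0|_3\to0$. Now take $t_0=1$ above, and apply Lemma \ref{Lstab} with $k=3$ to $f^s$ and $g$, starting from time $1$. It gives $\sup_{t>1}|f^s-g|_3\to0$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Since $W_1(f^s,f^0)$ is bounded, it suffices to consider small $s$. Choose $0<\beta\le\frac12$ with $l=k-2\beta>2$. Assume $4s\le\beta$, so that $l+1+\beta\le k+\gamma$. Let $D=f^s-f^0$ and $S=\frac12(f^s+f^0)$. Then
\[
\partial_tD_\ep=L^0_{S_\ep}D_\ep+R,\qquad R=\big((L^0_SD)_\ep-L^0_{S_\ep}D_\ep\big)+\big((Q^s-Q^0)(f^s,f^s)\big)_\ep .
\]
The function $x(\ep)=\sup_{t\ge0}|D_\ep(t)|_l$ is bounded. By \eqref{Gd}, \eqref{Ga}, \eqref{elem2} and \eqref{mom},
\[
[|R|_l]\le C\int_0^\ep x(\delta)\dd\delta+Cs\ep^{-\beta}.
\]

We apply Lemma \ref{Llin} to $D_\ep$ and $S_\ep$, with parameter $0$ and exponent $l$. The moment hypotheses hold by Lemma \ref{Lmom}, uniformly in $\ep$ and $s$. Let $M$ be the Maxwellian of $\fin$. By Theorem \ref{T2}, \eqref{LM}, \eqref{prod} and interpolation, there is $T$ such that $|S_\ep-M|_{l+1}\le\eta$ on $[T,\infty)$ for all small $s$ and $\ep$. The initial term vanishes by Lemma \ref{L0}. Thus, for all small $s$ and $\ep$,
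\[
x(\ep)\le C_2\int_0^\ep x(\delta)\dd\delta+C_2s\ep^{-\beta}.
\]
Fix a small $\ep_1$ with $C_2\ep_1\le\frac12$. Integration over $0<\ep<\ep_1$ gives $\int_0^{\ep_1}x(\ep)\dd\ep\le Cs$. If $\Lip\phi\le1$, then \eqref{Gc} with $\Phi=\ep_1(\phi-\phi(0))$ yields $|\br{D(t),\phi}|\le Cs/\ep_1$ for all $t\ge0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, Entropy dissipation and long-range interactions, \emph{Arch. Ration. Mech. Anal.} 152 (2000).

\bibitem{Bo} A. V. Bobylev, The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell molecules, \emph{Soviet Sci. Rev. C Math. Phys.} 7 (1988).

\bibitem{CW} H. Chen and T. Weth, The Dirichlet problem for the logarithmic Laplacian, \emph{Comm. Partial Differential Equations} 44 (2019).

\bibitem{DM} L. Desvillettes and C. Mouhot, Stability and uniqueness for the spatially homogeneous Boltzmann equation with long-range interactions, \emph{Arch. Ration. Mech. Anal.} 193 (2009).

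\bibitem{DB} G. Di Blasio, Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case, \emph{Comm. Math. Phys.} 38 (1974).

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.} 153 (2017); arXiv:1006.5523.

\bibitem{He} D. Heydecker, Pathwise convergence of the hard spheres Kac process, \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{HJYZ} Z.-N. Hu, J. W. Jang, Z.-A. Yao and Y.-L. Zhou, Optimal convergence estimate of the limit from inverse power potential to hard sphere Boltzmann equation, arXiv:2512.21938 (2025).

\bibitem{JKNV} J. W. Jang, B. Kepka, A. Nota and J. J. L. Vel\'azquez, Vanishing angular singularity limit to the hard-sphere Boltzmann equation, \emph{J. Stat. Phys.} 190 (2023), article 77.

\bibitem{LM1} X. Lu and C. Mouhot, On measure solutions of the Boltzmann equation, part I: moment production and stability estimates, \emph{J. Differential Equations} 252 (2012). Theorem numbers refer to arXiv:1102.0373.

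\bibitem{LM2} X. Lu and C. Mouhot, On measure solutions of the Boltzmann equation, part II: rate of convergence to equilibrium, \emph{J. Differential Equations} 258 (2015). Theorem numbers refer to arXiv:1306.0764.

\bibitem{MW} S. Mischler and B. Wennberg, On the spatially homogeneous Boltzmann equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999).

\bibitem{M} C. Mouhot, Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials, \emph{Comm. Math. Phys.} 261 (2006).

\bibitem{No} J. Norris, A consistency estimate for Kac's model of elastic collisions in a dilute gas, \emph{Ann. Appl. Probab.} 26 (2016).

\bibitem{Tr} I. Tristani, Exponential convergence to equilibrium for the homogeneous Boltzmann equation for hard potentials without cut-off, \emph{J. Stat. Phys.} 157 (2014).

\end{thebibliography}
\end{document}
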